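\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eproof}{\hfill$\square$\medskip}

\begin{document}

\title{Spectral Cantor-Moran measures without equi-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sequence of Hadamard triples $\{(N_n,B_n,L_n)\}$ with $B_n\subset\{0,1,\dots,N_n-1\}$ generates a spectral Cantor-Moran measure. This removes the hypothesis $\liminf\#B_n<\infty$ from a theorem of An, Fu and Lai. The digits may even exceed $N_n-1$ by $h_n\le N_n-2$ provided that $\sum (h_n+2)^{-1}=\infty$, and this condition on $\{h_n\}$ is sharp.

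These results come from a criterion in $\R^d$. If the rescaled tails of the measure do not dissipate, then all of them have integer spectra if and only if each is carried by a set disjoint from its non-zero integer translates.

We also construct Hadamard triples to which the equi-positivity method does not apply, answer a question of An, Fu and Lai on sums of sines in the negative, and disprove their conjecture on digit sets with greatest common divisor one.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Write $e(t)=e^{2\pi it}$ and $e_\lambda(x)=e(\lambda\cdot x)$. A set $\Lambda\subset\R^d$ is a \emph{spectrum} of a Borel probability measure $\mu$ if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$. A measure that has a spectrum is called \emph{spectral}.
\end{definition}

The subject began with Fuglede's work \cite{F} on spectral sets and tilings. The first singular continuous example, due to Jorgensen and Pedersen \cite{JP}, is built from an object of the following kind, as are most later ones.

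\begin{definition}
Let $R$ be a non-singular $d\times d$ integer matrix and let $B,L\subset\Z^d$ be non-empty finite sets of the same size. We call $(R,B,L)$ a \emph{Hadamard triple} if the matrix $(\#B)^{-1/2}[e(-R^{-1}b\cdot\ell)]_{b\in B,\ell\in L}$ is unitary. When $d=1$ we write $N$ for $R$ and assume $N\ge2$.
\end{definition}

Let $\delta_A$ denote the uniform probability measure on a finite set $A$. A sequence of Hadamard triples $\{(R_n,B_n,L_n)\}$ defines, whenever the convolutions converge weakly, the \emph{Cantor-Moran measure} $\mu=\nu_{>0}$ and its rescaled \emph{tails}
$$
\nu_{>n}=\delta_{R_{n+1}^{-1}B_{n+1}}*\delta_{(R_{n+2}R_{n+1})^{-1}B_{n+2}}*\cdots,\qquad n\ge0.
$$
The basic problem goes back to Strichartz \cite{S}.

\medskip
\noindent{\bf (Qu 1):} Which sequences of Hadamard triples generate a spectral measure?
\medskip

Constant sequences with an expanding matrix always do, by \L aba and Wang \cite{LaW} on the line and by Dutkay, Haussermann and Lai \cite{DHL} in $\R^d$. An, Fu and Lai \cite[Theorem 1.3]{AFL} proved that $\mu$ is spectral if $d=1$, $B_n\subset\{0,\dots,N_n-1\}$ and $\liminf\#B_n<\infty$. Their method also covers unbounded cardinalities unless $\nu_{>n}\to\frac12(\delta_0+\delta_1)$. In that case they needed a lower bound for certain sums of sines, and they left the general statement open.

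The method is to find an \emph{equi-positive} subsequence of $\{\nu_{>n}\}$. In the formulation of \cite{LMW1,LiW}, a family of measures is equi-positive if there are $\epsilon,\delta>0$ with the following property: for each member $\nu$ and each $x\in[0,1)^d$ there is $k\in\Z^d$, equal to $0$ if $x=0$, such that $|\widehat\nu(x+y+k)|\ge\epsilon$ for all $|y|<\delta$.

Later general results on (Qu 1) use the same notion. Li, Miao and Wang \cite{LMW1,LMW2} showed that an equi-positive subsequence gives spectrality on the line without any assumption on the support, and Li and Wang \cite{LiW} did so in $\R^d$. Finite families of triples with $\gcd(B_n-B_n)=1$ were treated in \cite{LDZ,LMW1}. Liu, Lu and Zhou determined when an equi-positive subsequence exists if $\#B_n$ and $\max_{b\in B_n}|b|/N_n$ are bounded (see \cite[Theorem 3.4]{MZ1}). Miao and Zhao \cite{MZ1} allowed unbounded $\#B_n$ and a summable proportion of digits outside $\{0,\dots,N_n-1\}$, under an additional concentration condition on the digits; see also \cite{MZ2}. As far as we know, the case left in \cite{AFL} has remained open.

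\subsection{Main results}
Our first theorem settles that case.

\begin{theorem}\label{thm-main}
If $\{(N_n,B_n,L_n)\}$ are Hadamard triples with $B_n\subset\{0,1,\dots,N_n-1\}$, then $\mu$ has a spectrum contained in $\Z$.
\end{theorem}

It is a special case of a criterion in which equi-positivity is replaced by a geometric condition.

\begin{definition}
A Borel set $E\subset\R^d$ is a \emph{packing set} if $E\cap(E+k)=\emptyset$ for all $k\in\Z^d\setminus\{0\}$. A probability measure $\nu$ \emph{packs} if $\nu(E)=1$ for some packing set $E$.
\end{definition}

\begin{theorem}\label{thm-crit}
Let $\{(R_n,B_n,L_n)\}$ be Hadamard triples in $\R^d$ such that $\mu$ exists and $\|(R_n\cdots R_1)^{-1}\|\to0$. Suppose that
\begin{equation}\label{eq-conc}
q:=\limsup_{n\to\infty}\ \sup_{x\in\R^d}\nu_{>n}(x+[0,1]^d)>0.
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\nu_{>n}$ packs for every $n\ge0$.
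\item[(ii)] There are packing sets $E_n$ with $\limsup_n\nu_{>n}(E_n)=1$.
\item[(iii)] $\nu_{>n}$ has a spectrum contained in $\Z^d$ for every $n\ge0$.
\end{enumerate}
In particular, either of {\rm(i)} and {\rm(ii)} implies that $\mu$ is spectral.
\end{theorem}

Condition \eqref{eq-conc} holds as soon as a subsequence of the tails is tight. It cannot be omitted (Example \ref{ex-bern}). With the criterion we can determine how far the digits in Theorem \ref{thm-main} may overshoot $N_n-1$.

\begin{theorem}\label{thm-sharp}
Let $\{h_n\}$ be non-negative integers. Consider sequences of Hadamard triples with
\begin{equation}\label{eq-h}
N_n\ge h_n+2,\qquad B_n\subset\{0,1,\dots,N_n-1+h_n\}.
\end{equation}
\begin{enumerate}
\item[(i)] If $\sum(h_n+2)^{-1}=\infty$, then for every such sequence $\mu$ has a spectrum in $\Z$.
\item[(ii)] If $\sum(h_n+2)^{-1}<\infty$, then for some such sequence $\mu$ is not spectral. One can arrange that $\gcd B_n=1$ for all $n$ and that $N_n$ grows as fast as desired.
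\end{enumerate}
\end{theorem}

The criterion also applies in higher dimensions and to measures with unbounded support.

\begin{theorem}\label{thm-box}
Let $\{(R_n,B_n,L_n)\}$ be Hadamard triples in $\R^d$. Then $\mu$ exists and has a spectrum in $\Z^d$ in each of the following cases.
\begin{enumerate}
\item[(i)] $R_n=\operatorname{diag}(N_{n,1},\dots,N_{n,d})$ with all $N_{n,i}\ge2$, and $\sum_n\#(B_n\setminus D_n)/\#B_n<\infty$, where $D_n=\prod_i\{0,\dots,N_{n,i}-1\}$.
\item[(ii)] $\|(R_n\cdots R_1)^{-1}\|\to0$, and some cube $\Omega=t+[0,1]^d$ satisfies $R_n^{-1}(\Omega+B_n)\subset\Omega$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm-main} is the case $h_n=0$ of Theorem \ref{thm-sharp}(i). It is also contained in Theorem \ref{thm-box}(i).

\item For $d=1$, Theorem \ref{thm-box}(i) shows that the ``remainder bounded condition'' of \cite{MZ1} suffices by itself. In $\R^d$, Theorem \ref{thm-box} removes from \cite[Theorems 1.4--1.6]{LiW} the requirement that a suitable pair $(R,B)$ recur infinitely often or that $\|R_n\|$ be bounded.

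\item Every sequence covered by the equi-positivity criterion \cite[Theorem 1.1]{LiW} satisfies the hypotheses of Theorem \ref{thm-crit} and condition (i); see Remark \ref{rem-equi}. A separation condition related to packing appears in \cite[Theorem 1.2]{LMW2}, where it is used to show that an integral periodic zero set is empty. To deduce spectrality in that way one must test a weak limit of the tails. Here only the tails themselves are tested.

\item The proof has two steps. First we fix one frequency $\xi$ and average over all integer translates of the dual digit set. Packing makes the average essentially a sum of non-negative terms, so some translate captures a fixed proportion of $\|e_\xi\|^2$. Then we use a different translate on each new branch of the spectrum. This recovers a fixed proportion of whatever is still missing, and we repeat.
\end{enumerate}
\end{remark}

\subsection{The failure of equi-positivity}
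Bourgain \cite{B} found sets $B$ of positive integers with $\max_x|\sum_{b\in B}\sin2\pi bx|=o(\#B)$. From them An, Fu and Lai built Cantor-Moran measures without an equi-positive subsequence of tails, but their digit sets were not known to form Hadamard triples. They asked whether the Hadamard property excludes such small sums of sines \cite[(Qu 2)]{AFL}. It does not.

\begin{theorem}\label{thm-sine}
\begin{enumerate}
\item[(i)] For each $\epsilon>0$ there is a Hadamard triple $(N,B,L)$ with $B\subset\{1,\dots,N-1\}$ and $\max_{x\in\R}|\sum_{b\in B}\sin2\pi bx|\le\epsilon\,\#B$.
\item[(ii)] There are Hadamard triples $\{(N_n,B_n,L_n)\}$ with $0\in B_n\subset\{0,\dots,N_n-1\}$ and $\gcd B_n=1$ such that $\sup_{k\in\Z}|\widehat{\nu_{>n}}(\frac12+k)|\to0$. In particular no subsequence of $\{\nu_{>n}\}$ is equi-positive.
\end{enumerate}
\end{theorem}

So Theorem \ref{thm-main} cannot be obtained by verifying equi-positivity. Theorems \ref{thm-main}, \ref{thm-sharp} and \ref{thm-sine} also disprove \cite[Conjecture 9.3]{AFL}, as explained in Section 6.

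\subsection{Organization of the paper}
Section 2 fixes notation and recalls standard facts. Theorem \ref{thm-crit} is proved in Section 3. In Section 4 we verify packing and obtain Theorems \ref{thm-main}, \ref{thm-sharp}(i) and \ref{thm-box}. Section 5 contains the constructions for Theorems \ref{thm-sharp}(ii) and \ref{thm-sine}. Section 6 discusses the hypotheses and what remains open.

\section{Notations and known results}

\subsection{Hadamard triples}
We write $\widehat\nu(\xi)=\int e(-\xi\cdot x)\,d\nu(x)$, $m_B=\widehat{\delta_B}$ and $R^{-T}=(R^T)^{-1}$. If $\#B=\#L$, then $(R,B,L)$ is a Hadamard triple exactly when $m_B(R^{-T}(\ell-\ell'))=0$ for all distinct $\ell,\ell'\in L$. Unitarity gives the following familiar facts.
\begin{enumerate}
\item[(H1)] The elements of $B$ are distinct modulo $R\Z^d$, and those of $L$ are distinct modulo $R^T\Z^d$.
\item[(H2)] The triple remains Hadamard if $B$ or $L$ is translated by an integer vector, or if elements of $L$ are changed modulo $R^T\Z^d$.
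\item[(H3)] $\sum_{\ell\in L}|m_B(R^{-T}(\xi+\ell))|^2=1$ for all $\xi\in\R^d$.
\end{enumerate}
By (H2) we assume that $0\in L_n$ for all $n$. The next lemma is the usual tree construction of orthogonal sets; compare \cite{DHS}.

\begin{lemma}\label{lem-tree}
Let $(R,B,L)$ and $(R',B',\Gamma_\ell)$, $\ell\in L$, be Hadamard triples. Then so is
$$
\Big(R'R,\ R'B+B',\ \bigcup_{\ell\in L}(\ell+R^T\Gamma_\ell)\Big).
$$
\end{lemma}

\begin{proof}
By (H1) both sets have $\#B\cdot\#B'$ elements, and
$$
m_{R'B+B'}((R'R)^{-T}\eta)=m_B(R^{-T}\eta)\,m_{B'}(R'^{-T}R^{-T}\eta).
$$
Take $\eta=(\ell+R^T\gamma)-(\ell'+R^T\gamma')$. The first factor vanishes if $\ell\ne\ell'$. The second vanishes if $\ell=\ell'$ and $\gamma\ne\gamma'$.
\end{proof}

\subsection{Factorization of the measure}
For $0\le m<n$ put $\bR_{m,n}=R_n\cdots R_{m+1}$ (written $\bN_{m,n}$ if $d=1$) and $\bR_{n,n}=I$, and let
$$
\bB_{m,n}=\sum_{j=m+1}^n\bR_{j,n}B_j,\qquad \bL_{m,n}=\sum_{j=m+1}^n\bR_{m,j-1}^TL_j .
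$$
By Lemma \ref{lem-tree}, $(\bR_{m,n},\bB_{m,n},\bL_{m,n})$ is a Hadamard triple, and $0\in\bL_{m,n}$.

Let $b_1,b_2,\dots$ be independent, with $b_n$ uniform on $B_n$. Then $\bb_{m,n}=\sum_{j=m+1}^n\bR_{j,n}b_j$ is uniform on $\bB_{m,n}$. By L\'evy's theorem, a series of independent random vectors that converges in law converges almost surely. Thus, if $\mu$ exists, $Y_m=\sum_{n>m}\bR_{m,n}^{-1}b_n$ converges almost surely and has law $\nu_{>m}$. We have
\begin{equation}\label{eq-Y}
Y_m=\bR_{m,n}^{-1}(\bb_{m,n}+Y_n),\qquad
\widehat{\nu_{>m}}(\xi)=\big(m_{\bB_{m,n}}\,\widehat{\nu_{>n}}\big)(\bR_{m,n}^{-T}\xi).
\end{equation}
Under the hypotheses of Theorem \ref{thm-crit}, for fixed $m$ and $n\to\infty$,
\begin{equation}\label{eq-small}
\|\bR_{m,n}^{-1}\|=\|\bR_{0,m}\bR_{0,n}^{-1}\|\to0,\qquad \bR_{m,n}^{-1}Y_n\to0\ \text{ almost surely}.
\end{equation}

Write $\mu_n=\delta_{\bR_{0,n}^{-1}\bB_{0,n}}$. We say that $\Lambda\subset\Z^d$ has \emph{level} $n$ if $(\bR_{0,n},\bB_{0,n},\Lambda)$ is a Hadamard triple. By \eqref{eq-Y}, the $e_\lambda$, $\lambda\in\Lambda$, are then orthonormal in $L^2(\mu)$.

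\subsection{Completeness}
We use the test of Jorgensen and Pedersen \cite{JP}. If $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal in $L^2(\mu)$, then
$$
Q_\Lambda(\xi)=\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2\le1
$$
is the squared norm of the projection of $e_{-\xi}$ onto its closed span. If $Q_\Lambda=1$ on $\mathbb Q^d$, then $\Lambda$ is a spectrum. Indeed, a function $f$ orthogonal to the span then has $\widehat{f\,d\mu}=0$ on a dense set, and so $f=0$.

\section{Packing and spectrality}

\subsection{Averaging over translates}
Fix a Hadamard triple $(R,B,L)$. For a continuous $\Z^d$-periodic function $f$, let
$$
Tf(\xi)=\frac{\#B}{|\det R|}\sum_{t\in\Z^d/R^T\Z^d}\big(|m_B|^2f\big)(R^{-T}(\xi+t)).
$$
When $\#B=|\det R|$ this is the transition operator familiar from wavelets and self-affine tiles \cite{La,GH}. The identity $T1=1$ is the tight frame identity used in \cite[Section 5]{AFL}.

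For $c\in\Z^d$ consider the equation
\begin{equation}\label{eq-carry}
b+c=b'+Rk,\qquad b,b'\in B,\ k\in\Z^d.
\end{equation}
By (H1), each of $b,b'$ determines the whole solution. We call $k$ the \emph{carry}, and we let $\kappa(c)$ be the number of solutions with $k\neq0$, divided by $\#B$. Note that $\kappa(-c)=\kappa(c)\le1$ and $\kappa(0)=0$. For the triple $(\bR_{m,n},\bB_{m,n},\bL_{m,n})$ we write $T_{m,n}$ and $\kappa_{m,n}$.

\begin{lemma}\label{lem-T}
\begin{enumerate}
\item[(i)] $Te_0=1$, and $\operatorname{Re}Te_c\ge-\kappa(c)$ for all $c\in\Z^d$.
\item[(ii)] For real $f$ and any $\xi\in\R^d$ there is a Hadamard triple $(R,B,\Gamma)$ such that $R^{-T}(\xi+\Gamma)\subset[-\frac12,\frac12]^d$ and
$$
\sum_{\gamma\in\Gamma}\big(|m_B|^2f\big)(R^{-T}(\xi+\gamma))\ge Tf(\xi).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expand $|m_B(y)|^2=(\#B)^{-2}\sum_{b,b'}e((b-b')\cdot y)$. For $j\in\Z^d$, the sum $\sum_te(R^{-1}j\cdot t)$ equals $|\det R|$ if $j\in R\Z^d$ and vanishes otherwise. Hence
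$$
Te_c(\xi)=\frac1{\#B}\sum e(k\cdot\xi),
$$
where the sum is over the solutions of \eqref{eq-carry}. The terms with $k=0$ are positive, and the others contribute at most $\kappa(c)$ in modulus. For $c=0$ there are $\#B$ solutions, all with $k=0$.

(ii) The mean over $t\in\Z^d/R^T\Z^d$ of $\sum_{\ell\in L}(|m_B|^2f)(R^{-T}(\xi+t+\ell))$ is $Tf(\xi)$. Choose $t$ for which this sum is at least its mean. Change each element of $t+L$ modulo $R^T\Z^d$ to obtain the stated inclusion. This does not affect the sum, and (H2) applies.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{thm-crit}. The next lemma says that packing makes non-zero carries rare.

\begin{lemma}\label{lem-carry}
Suppose that $\nu_{>m}$ packs. For every $\epsilon>0$ there are $\eta>0$ and $n_0$ such that $\kappa_{m,n}(c)\le\epsilon$ whenever $n\ge n_0$ and $|\bR_{m,n}^{-1}c|<\eta$.
\end{lemma}

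\begin{proof}
By inner regularity there is a compact packing set $K$ with $\nu_{>m}(K)>1-\epsilon/2$. The compact set $K-K$ has a positive distance $3\eta$ from $\Z^d\setminus\{0\}$. Let $U$ be the open $\eta$-neighborhood of $K$. Since $\bR_{m,n}^{-1}\bb_{m,n}\to Y_m$, for large $n$ the proportion of $\bb\in\bB_{m,n}$ with $\bR_{m,n}^{-1}\bb\notin U$ is at most $\epsilon/2$.

Suppose that $\bb+c=\bb'+\bR_{m,n}k$ with $k\ne0$ and $|\bR_{m,n}^{-1}c|<\eta$. Then $\bR_{m,n}^{-1}\bb$ and $\bR_{m,n}^{-1}\bb'$ cannot both lie in $U$, since $k$ would then be at distance less than $3\eta$ from $K-K$. Each of $\bb,\bb'$ determines the solution, so $\kappa_{m,n}(c)\le\epsilon$.
\end{proof}

The following is the key estimate. Its constant does not depend on $m$ or $\xi$.

\begin{proposition}\label{prop-key}
Let $\sigma=5^{-d}q^2/2$, and suppose that $\nu_{>m}$ packs. Then there is $n>m$ such that for every $\xi\in\R^d$ some Hadamard triple $(\bR_{m,n},\bB_{m,n},\Gamma)$ satisfies
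$$
\sum_{\gamma\in\Gamma}|\widehat{\nu_{>m}}(\xi+\gamma)|^2\ge\sigma .
$$
\end{proposition}

\begin{proof}
Let $\varphi(x)=\prod_{i=1}^d\max(1-2|x_i|,0)$, so that
$$
\widehat\varphi(z)=\prod_{i=1}^d\frac12\Big(\frac{\sin(\pi z_i/2)}{\pi z_i/2}\Big)^2 .
$$
We have $\widehat\varphi\ge0$ everywhere and $\widehat\varphi\ge(2/\pi^2)^d\ge5^{-d}$ on $[-1,1]^d$. Poisson summation gives $\sum_{c\in\Z^d}\widehat\varphi(c+z)=1$ for all $z$. Since $\widehat\varphi(z)\le\prod_i\min(1,z_i^{-2})$,
$$
\omega(\rho):=\sup_{z\in\R^d}\sum_{c\in\Z^d:\ |c+z|\ge\rho}\widehat\varphi(c+z)\to0\qquad(\rho\to\infty).
$$

Let $\psi_n$ be the continuous $\Z^d$-periodic function that equals $\varphi\,|\widehat{\nu_{>n}}|^2$ on $[-\frac12,\frac12]^d$. Put $Z_n=Y_n-Y_n'$, where $Y_n'$ is an independent copy of $Y_n$. The Fourier coefficients of $\psi_n$ are
$$
a_n(c)=\int\varphi(x)|\widehat{\nu_{>n}}(x)|^2e(-c\cdot x)\,dx=\EE\,\widehat\varphi(c+Z_n).
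$$
They are non-negative and sum to $1$, so $\psi_n=\sum_ca_n(c)e_c$ uniformly. By Lemma \ref{lem-T}(i),
\begin{equation}\label{eq-lower}
T_{m,n}\psi_n(\xi)\ge a_n(0)-\sum_{c}a_n(c)\kappa_{m,n}(c)\qquad\text{for all }\xi.
\end{equation}
For the main term,
$$
a_n(0)\ge5^{-d}\,\PP(Z_n\in[-1,1]^d)\ge5^{-d}\sup_x\nu_{>n}(x+[0,1]^d)^2,
$$
so $\limsup_n a_n(0)\ge2\sigma$.

We claim that the last sum in \eqref{eq-lower} tends to $0$. Given $\epsilon>0$, take $\eta$ and $n_0$ from Lemma \ref{lem-carry}. If $|\bR_{m,n}^{-1}c|\ge\eta$ and $|\bR_{m,n}^{-1}Z_n|<\eta/2$, then $|c+Z_n|\ge\eta/(2\|\bR_{m,n}^{-1}\|)$. Therefore, for $n\ge n_0$,
$$
\sum_ca_n(c)\kappa_{m,n}(c)\le\epsilon+\PP\big(|\bR_{m,n}^{-1}Z_n|\ge\eta/2\big)+\omega\Big(\frac{\eta}{2\|\bR_{m,n}^{-1}\|}\Big).
$$
The last two terms tend to $0$ by \eqref{eq-small}, which proves the claim.

Hence $T_{m,n}\psi_n\ge\sigma$ everywhere for some $n>m$. Given $\xi$, take $\Gamma$ from Lemma \ref{lem-T}(ii) with $f=\psi_n$. Since $|\widehat{\nu_{>n}}|^2\ge\psi_n$ on $[-\frac12,\frac12]^d$, formula \eqref{eq-Y} gives
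$$
\sum_{\gamma\in\Gamma}|\widehat{\nu_{>m}}(\xi+\gamma)|^2\ge\sum_{\gamma\in\Gamma}\big(|m_{\bB_{m,n}}|^2\psi_n\big)(\bR_{m,n}^{-T}(\xi+\gamma))\ge\sigma. \qedhere
$$
\end{proof}

\subsection{Construction of a spectrum}
The set $\Gamma$ depends on $\xi$ and need not contain $0$. We therefore use it only on branches that contain none of the frequencies already chosen.

\begin{proposition}\label{prop-step}
Suppose that all $\nu_{>m}$ pack. Let $\Lambda$ have level $p$ and let $\xi\in\R^d$. Then there is $\Lambda''\supset\Lambda$, of some level, with
$$
1-Q_{\Lambda''}(\xi)\le(1-\sigma/2)(1-Q_\Lambda(\xi)).
$$
\end{proposition}

\begin{proof}
We may assume that $\Delta=1-Q_\Lambda(\xi)>0$. As $\Lambda$ is finite and $\widehat{\mu_m}\to\widehat\mu$ pointwise, there is $m>p$ with
$$
\sum_{\lambda\in\Lambda}|\widehat{\mu_m}(\xi+\lambda)|^2\le1-\Delta/2 .
$$
The set $\Lambda'=\Lambda+\bR_{0,p}^T\bL_{p,m}$ contains $\Lambda$ and has level $m$. By (H3),
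\begin{equation}\label{eq-new}
\sum_{\lambda\in\Lambda'\setminus\Lambda}|\widehat{\mu_m}(\xi+\lambda)|^2\ge\Delta/2.
\end{equation}

Take $n>m$ from Proposition \ref{prop-key}. For $\lambda\in\Lambda$ let $\Gamma_\lambda=\bL_{m,n}$. For $\lambda\in\Lambda'\setminus\Lambda$ let $\Gamma_\lambda$ be the set which that proposition provides for the point $\xi_\lambda=\bR_{0,m}^{-T}(\xi+\lambda)$. By Lemma \ref{lem-tree}, the disjoint union
$$
\Lambda''=\bigcup_{\lambda\in\Lambda'}(\lambda+\bR_{0,m}^T\Gamma_\lambda)
$$
has level $n$. It contains $\Lambda$ because $0\in\bL_{m,n}$. For $\gamma\in\Z^d$, \eqref{eq-Y} gives
$$
\widehat\mu(\xi+\lambda+\bR_{0,m}^T\gamma)=\widehat{\mu_m}(\xi+\lambda)\,\widehat{\nu_{>m}}(\xi_\lambda+\gamma).
$$
Summing over the branches with $\lambda\in\Lambda'\setminus\Lambda$ and using \eqref{eq-new}, we get $Q_{\Lambda''}(\xi)\ge Q_\Lambda(\xi)+\sigma\Delta/2$.
\end{proof}

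\noindent{\bf Proof of Theorem \ref{thm-crit}.}
(i)$\Rightarrow$(iii). Let $\xi_1,\xi_2,\dots$ run through $\mathbb Q^d$, taking each value infinitely often. Put $\Lambda_0=L_1$, and obtain $\Lambda_j$ from $\Lambda_{j-1}$ by applying Proposition \ref{prop-step} at $\xi_j$. The increasing union $\Lambda=\bigcup_j\Lambda_j\subset\Z^d$ gives an orthonormal family in $L^2(\mu)$. For $\xi\in\mathbb Q^d$, the non-negative quantity $1-Q_{\Lambda_j}(\xi)$ never increases, and infinitely often it shrinks by a factor of at most $1-\sigma/2$. So $Q_\Lambda(\xi)=1$, and $\Lambda$ is a spectrum of $\mu$. The same argument applies to the shifted sequence that generates $\nu_{>n}$.

(iii)$\Rightarrow$(i). Suppose that $\nu$ has a spectrum in $\Z^d$. Every function in $L^2(\nu)$ is then an almost everywhere limit of $\Z^d$-periodic trigonometric polynomials, so it agrees $\nu$-almost everywhere with a periodic Borel function. Choose such functions $g_i$ for $x\mapsto\arctan x_i$, $1\le i\le d$. The set $\{x:g_i(x)=\arctan x_i\text{ for all }i\}$ is a packing set of full measure.

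(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i). Fix $m$ and let $F_n=\bR_{m,n}^{-1}(\bB_{m,n}+E_n)$. Suppose that $\bb+y=\bb'+y'+\bR_{m,n}k$ with $\bb,\bb'\in\bB_{m,n}$, $y,y'\in E_n$ and $k\in\Z^d$. Then $y=y'$ because $E_n$ is a packing set, and so $k=0$ by (H1). Thus $F_n$ is a packing set. By \eqref{eq-Y}, $\nu_{>m}(F_n)\ge\nu_{>n}(E_n)$. Choose $n_j$ with $\sum_j(1-\nu_{>n_j}(E_{n_j}))<\infty$. Then $\liminf_jF_{n_j}$ is a packing set of full $\nu_{>m}$-measure.
\eproof

\begin{remark}\label{rem-equi}
Along an equi-positive subsequence, $|\widehat{\nu_{>n}}|\ge\epsilon$ on a fixed ball around $0$, so $a_n(0)$ is bounded below. On the other hand, $a_n(0)=\EE\,\widehat\varphi(Z_n)\le C_d\sup_x\nu_{>n}(x+[0,1]^d)$. Hence \eqref{eq-conc} holds. Moreover, \cite[Theorem 1.1]{LiW} applied to each tail gives (iii), and therefore (i).
\end{remark}

\section{Cantor-Moran measures whose tails pack}

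\subsection{Digits of size $O(N_n)$}
Let $d=1$. The next result shows that, for digits of size $O(N_n)$, packing can fail only if $B_n$ is very nearly invariant modulo $N_n$ under a small shift.

\begin{proposition}\label{prop-theta}
Let $C\ge1$ be an integer, and let $\{(N_n,B_n,L_n)\}$ be Hadamard triples with $0\le b<(C+1)(N_n-1)$ for all $b\in B_n$. Put
$$
\theta_n=\min_{1\le c\le C}\frac{\#\{b\in B_n:\ b+c\notin B_n+N_n(\Z\setminus\{0\})\}}{\#B_n}.
$$
If $\sum\theta_n=\infty$, then every $\nu_{>n}$ has a spectrum in $\Z$.
\end{proposition}

\begin{proof}
Let $K_n$ be the compact set of all values of $Y_n$. Since $\sum_{j>n}(N_j-1)/\bN_{n,j}=1$, we have $K_n\subset[0,C+1)$. So $\mu$ exists and \eqref{eq-conc} holds. Put $\kappa^*_{m,n}=\max_{0<|c|\le C}\kappa_{m,n}(c)$. Then $\kappa^*_{n-1,n}=1-\theta_n$.

We first show that $\kappa^*_{m,n}\le(1-\theta_n)\kappa^*_{m,n-1}$ for $n\ge m+2$. Suppose that $\bb+c=\bb'+\bN_{m,n}k$ with $k\ne0$ and $|c|\le C$. Write $\bb=N_n\mathbf a+b$ and $\bb'=N_n\mathbf a'+b'$, where $\mathbf a,\mathbf a'\in\bB_{m,n-1}$ and $b,b'\in B_n$. Then, for some integer $c'$,
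$$
b+c=b'+N_nc',\qquad \mathbf a+c'=\mathbf a'+\bN_{m,n-1}k .
$$
The first equation shows that $|c'|\le C$ and that $c'$ is determined by $b$ and $c$. The second shows that $c'\ne0$, by (H1). So there are at most $(1-\theta_n)\#B_n$ choices of $b$, and for each of them at most $\kappa^*_{m,n-1}\#\bB_{m,n-1}$ choices of $\mathbf a$. This proves the inequality. Consequently $\kappa^*_{m,n}\le\prod_{j=m+1}^n(1-\theta_j)\to0$.

Now let $k\in\Z\setminus\{0\}$ and suppose that $Y_m\in K_m+k$. By \eqref{eq-Y},
$$
\bb_{m,n}+Y_n=\bb'+y'+\bN_{m,n}k
$$
for some $\bb'\in\bB_{m,n}$ and $y'\in K_n$. Then $c=Y_n-y'$ is an integer with $|c|\le C$, and $c\ne0$ by (H1). Hence $\nu_{>m}(K_m+k)\le2C\kappa^*_{m,n}$ for all $n>m$, and so $\nu_{>m}(K_m+k)=0$. Thus $K_m\setminus\bigcup_{k\ne0}(K_m+k)$ is a packing set of full measure, and Theorem \ref{thm-crit} applies.
\end{proof}

\noindent{\bf Proof of Theorems \ref{thm-sharp}(i) and \ref{thm-main}.}
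By \eqref{eq-h} the digits are at most $2N_n-3$, so we may take $C=1$. We drop the index $n$. Call $b\in B$ \emph{good} if $b+1=b'+Nk$ for some $b'\in B$ and $k\ne0$.

For a good digit, $k=\pm1$. If $k=1$, then $N-1\le b\le N-1+h$. If $k=-1$, then $0\le b\le h-2$. So the good digits lie in the residue classes $-1,0,\dots,h-1$, and their number $g$ is at most $h+1$.

If every digit were good, $B$ would be invariant modulo $N$ under adding $1$, and we would have $g=N>h+1$. Hence $\#B\ge g+1$ and
$$
\theta=1-\frac g{\#B}\ge\frac1{g+1}\ge\frac1{h+2}.
$$
Now apply Proposition \ref{prop-theta}. Theorem \ref{thm-main} is the case $h_n=0$.
\eproof

\subsection{Higher dimensions}\mbox{}

\medskip
\noindent{\bf Proof of Theorem \ref{thm-box}.}
(i) By the Borel--Cantelli lemma, almost surely $b_n\in D_n$ for all large $n$. So $\mu$ exists, and almost surely $Y_n\in[0,1]^d$ for all large $n$.

Fix a coordinate $i$. The events ``$b_{n,i}=0$ for all large $n$'' and ``$b_{n,i}=N_{n,i}-1$ for all large $n$'' are disjoint tail events. By Kolmogorov's zero-one law, one of them is null. Put $I_i=(0,1]$ if the first is null, and $I_i=[0,1)$ otherwise. Then almost surely $Y_n$ lies in the packing set $I=I_1\times\dots\times I_d$ for all large $n$. Hence $\nu_{>n}(I)\to1$, which gives both \eqref{eq-conc} and condition (ii) of Theorem \ref{thm-crit}.

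(ii) For fixed $m$ and every choice of digits, the sets $\bR_{m,n}^{-1}(\bb_{m,n}+\Omega)\subset\Omega$ decrease to a point. So the series $Y_m$ always converges, and its sum lies in $\Omega$. In particular \eqref{eq-conc} holds. It suffices to show that $\nu_{>m}$ does not give positive mass to two opposite faces of $\Omega$, since it is then carried by a half-open cube.

Suppose that both faces $x_i=t_i$ and $x_i=t_i+1$ have positive mass. Let $W_n$ be the $i$-th coordinate of $\bR_{m,n}^{-1}b_n$. The sum $\sum_{n>m}W_n$ can equal $t_i+1$ only if every $W_n$ takes its largest value, and it can equal $t_i$ only if every $W_n$ takes its smallest value. By independence, $\PP(W_n=\max W_n)\to1$ and $\PP(W_n=\min W_n)\to1$. So there is $J>m$ such that $W_n$ is constant for all $n>J$.

It follows that two points of $\bR_{m,J}^{-1}\bB_{m,J}$ have $i$-th coordinates differing by $1$. This is impossible, because $\bR_{m,J}^{-1}\bB_{m,J}+\bR_{m,J}^{-1}\Omega\subset\Omega$ and $\bR_{m,J}^{-1}\Omega$ has interior points.
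\eproof

\section{Sharpness and the sum of sine problem}

\subsection{Non-spectral measures with a small overshoot}
The last step of the next proof uses an idea of Dutkay and Lai \cite{DL}: apply Parseval's identity to a piece of the measure and to a translate of that piece.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-sharp}(ii).}
Choose $m\ge1$ such that $h_n\ge4$ for $n>m$. For $n\le m$, take any even $N_n\ge h_n+2$, with $B_n=\{0,1\}$ and $L_n=\{0,N_n/2\}$. For $n>m$, let $s_n=\lfloor h_n/2\rfloor$, take any multiple $N_n\ge h_n+2$ of $2s_n$, and put
$$
B_n=\{r+N_n\chi(r):0\le r<2s_n\},\qquad L_n=\frac{N_n}{2s_n}\{0,\dots,2s_n-1\},
$$
where $\chi(r)\in\{0,1\}$ is the parity of $r$. These are Hadamard triples satisfying \eqref{eq-h}. For $n>m$ the set $B_n$ contains $2$ and the odd number $N_n+1$, so $\gcd B_n=1$ for all $n$. The measure $\nu=\nu_{>m}$ is carried by $[0,2)$.

We first show that $\nu$ overlaps its translate by $1$. Let $r_n$, $n>m$, be independent and uniform on $\{0,\dots,2s_n-1\}$. Then $\nu$ is the law of
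$$
Y(r)=\sum_{n>m}\frac{r_n+N_n\chi(r_n)}{\bN_{m,n}}=\chi(r_{m+1})+\sum_{n>m}\frac{r_n+\chi(r_{n+1})}{\bN_{m,n}} .
$$
Define $r_n'\in\{0,\dots,2s_n-1\}$ by $r'_n\equiv r_n+2\chi(r_{n+1})-1\pmod{2s_n}$. For each fixed value of $r_{j+1}$, the map $(r_{m+1},\dots,r_j)\mapsto(r'_{m+1},\dots,r'_j)$ is a bijection. So $r'$ has the same law as $r$.

Let $G$ be the event that $r_{m+1}$ is even and $1\le r_n\le2s_n-2$ for all $n>m$. Then $\PP(G)=\frac12\prod_{n>m}(1-1/s_n)>0$. On $G$ no reduction modulo $2s_n$ occurs, and $\chi(r_n')=1-\chi(r_n)$. Therefore $r_n'+\chi(r'_{n+1})=r_n+\chi(r_{n+1})$, and
\begin{equation}\label{eq-overlap}
Y(r')=Y(r)+1\quad\text{on }G.
\end{equation}
In particular $Y(r)\in[0,1)$ on $G$.

Suppose now that $\mu$ is spectral. Up to dilation and normalization, $\mu$ is the measure $\tau=\sum_{a\in A}\nu*\delta_a$, where $A=\bB_{0,m}$ consists of non-negative integers and contains $0$ and $1$. So there is a set $\Lambda$ such that
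$$
\sum_{\lambda\in\Lambda}|\widehat{f\,d\tau}(\lambda)|^2=\#A\int|f|^2d\tau\qquad\text{for all }f\in L^2(\tau).
$$
Let $\nu'=\nu|_{[0,1)}$. Then $\nu'=\mathbf 1_{[0,1)}\,d\tau$, and $\nu'*\delta_1=g\,d\tau$ with $0\le g\le1$. The Fourier transforms of these two measures have the same modulus, so
$$
\int g^2\,d\tau=\nu'(\R)=\int g\,d\tau .
$$
Hence $g=\mathbf 1_F$ for some Borel set $F$. Since $\tau\ge\nu+\nu'*\delta_1$ and $\tau(F)=(\nu'*\delta_1)(F)$, we have $\nu(F)=0$. Thus $Y(r')\notin F$ almost surely. But $\nu'*\delta_1$ is carried by $F$, so $Y(r)+1\in F$ almost surely on $G$. This contradicts \eqref{eq-overlap}.
\eproof

\subsection{Hadamard triples with small sums of sines}
Bourgain's examples come from a random selection of frequencies; see \cite{B} and \cite[p.~79]{K}. We borrow this idea, but select exactly one frequency from each residue class, so that the Hadamard property is automatic.

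\begin{lemma}\label{lem-random}
Let $J\ge2$ and $\epsilon>0$, and let $p$ be a probability measure on $\{1,\dots,J-1\}$. For every large odd $M$ there is a Hadamard triple $(MJ,B,L)$ such that $B\subset\{1,\dots,MJ-1\}$ contains two consecutive integers and
$$
|m_B(x)-D(x)\widehat p(Mx)|\le\epsilon\qquad\text{for all }x\in\R .
$$
Here $D(x)=\frac1M\sum_{|r|<M/2}e(-rx)$ is real, and $|D|\le1$.
\end{lemma}

\begin{proof}
Let $t_r$, $|r|<M/2$, be independent with law $p$, and put $B=\{r+Mt_r:|r|<M/2\}$. This is a complete residue system modulo $M$ inside $\{1,\dots,MJ-1\}$. So $(MJ,B,J\{0,\dots,M-1\})$ is a Hadamard triple. Also $\EE\,m_B(x)=D(x)\widehat p(Mx)$.

Hoeffding's inequality states that an average of $M$ independent variables in $[-1,1]$ deviates from its mean by at least $u$ with probability at most $2e^{-Mu^2/2}$. Applied to real and imaginary parts, it gives
$$
\PP\big(|m_B(x)-\EE\,m_B(x)|\ge\epsilon/3\big)\le4e^{-M\epsilon^2/36}.
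$$
The function $m_B-\EE\,m_B$ has period $1$ and Lipschitz constant at most $4\pi MJ$. Take a union bound over $\lceil12\pi MJ/\epsilon\rceil$ equally spaced points of $[0,1)$. For large $M$ it shows that some outcome has $\sup_x|m_B-\EE\,m_B|\le2\epsilon/3$. Finally replace $t_1$ by $t_0$. This creates two consecutive elements and changes $m_B$ by at most $2/M\le\epsilon/3$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-sine}.}
(i) Take $p(t)=1/(Ht)$ with $H=\sum_{t<J}1/t\ge\log J$. The partial sums of $\sum t^{-1}\sin2\pi tx$ are bounded by an absolute constant $C_0$, so $|\operatorname{Im}\widehat p\,|\le C_0/\log J$. Apply Lemma \ref{lem-random} with $\epsilon/2$. Since $D$ is real,
$$
\frac1{\#B}\Big|\sum_{b\in B}\sin2\pi bx\Big|=|\operatorname{Im}m_B(x)|\le\frac{C_0}{\log J}+\frac\epsilon2 .
$$
This is at most $\epsilon$ if $J$ is large.

(ii) Take $p(t)=1/(H\sin(\pi t/J))$ with $H=\sum_{t=1}^{J-1}1/\sin(\pi t/J)\ge(J/\pi)\log J$. For $0\le k<J$,
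$$
H\,\widehat p\Big(\frac{k+1/2}J\Big)=\sum_{t=1}^{J-1}\frac{\cos((2k+1)\pi t/J)}{\sin(\pi t/J)}-i\sum_{t=1}^{J-1}\frac{\sin((2k+1)\pi t/J)}{\sin(\pi t/J)} .
$$
The first sum vanishes by the symmetry $t\mapsto J-t$. The second equals
$$
\sum_{t=1}^{J-1}\sum_{|j|\le k}e(jt/J)=J-1-2k .
$$
By periodicity, $|\widehat p((k+\frac12)/J)|\le\pi/\log J$ for all $k\in\Z$. So Lemma \ref{lem-random} gives, for each $n$, a Hadamard triple $(N_n,B_n,L_n)$ with $B_n\subset\{1,\dots,N_n-1\}$ and
$$
\sup_{k\in\Z}\Big|m_{B_n}\Big(\frac{k+1/2}{N_n}\Big)\Big|\le\frac1n .
$$
Replace $B_n$ by $B_n-\min B_n$, which does not change $|m_{B_n}|$. The new set contains two consecutive integers, so $\gcd B_n=1$. By \eqref{eq-Y}, $|\widehat{\nu_{>n-1}}(\frac12+k)|\le1/n$ for all $k\in\Z$.
\eproof

\section{Remarks and open questions}

\subsection{The conjecture of An, Fu and Lai}
Conjecture 9.3 of \cite{AFL} concerns compactly supported measures generated by Hadamard triples with $\gcd B_n=1$ for all $n$. It makes two assertions, and both are false.

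The first is that distinct pieces $\bN_{0,n}^{-1}(\bb+\operatorname{supp}\nu_{>n})$, $\bb\in\bB_{0,n}$, always meet in $\mu$-null sets. In the example of Section 5.1, \eqref{eq-overlap} shows that this fails for $n=m$ and $\bb=0,1$.

The second is that $\mu$ is spectral if and only if its tails have an equi-positive subsequence. The measure in Theorem \ref{thm-sine}(ii) has no such subsequence, yet it is spectral by Theorem \ref{thm-main}.

\subsection{The limits of the criterion}
Packing alone does not imply spectrality when \eqref{eq-conc} fails.

\begin{example}\label{ex-bern}
Let $N_n=10$, $B_n=\{0,3^n\}$ and $L_n=\{0,5\}$. Then $\mu$ is the Bernoulli convolution with ratio $3/10$. Dai \cite{D} proved that a Bernoulli convolution is spectral only if its ratio is the reciprocal of an even integer, so $\mu$ is not spectral.

Nevertheless all the tails pack. The measure $\nu_{>m}$ is the law of $Y=3^m\sum_{j\ge1}u_j(3/10)^j$, where the $u_j$ are independent and uniform on $\{0,1\}$. Since $3/10<1/3$, an integer $k\ne0$ has at most one expansion $3^m\sum_jv_j(3/10)^j$ with $v_j\in\{-1,0,1\}$. This expansion is infinite, because a last non-zero term, with index $j$, would make $3^{m+j}$ divisible by $10$. So the event $Y-k\in\operatorname{supp}\nu_{>m}$ prescribes infinitely many $u_j$, and it is null.
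\end{example}

Theorem \ref{thm-crit} characterizes when \emph{all} the tails have integer spectra. It does not characterize the spectrality of $\mu$ alone. For instance, take $N_1=6$, $N_n=2$ for $n\ge2$, and $B_n=\{0,3\}$ for all $n$. Then $\mu$ is Lebesgue measure on $[0,1]$, while $\nu_{>1}$ is uniform on $[0,3]$ and does not pack. Under \eqref{eq-conc}, what is left of (Qu 1) is therefore the following.

\medskip
\noindent{\bf (Qu 2):} Suppose that some tail $\nu_{>n}$ does not pack. When is $\mu$ spectral?

\begin{thebibliography}{LMW2}

\bibitem[AFL]{AFL} L.-X. An, X.-Y. Fu, C.-K. Lai, On spectral Cantor-Moran measures and a variant of Bourgain's sum of sine problem, Adv. Math. 349 (2019), 84--124. Numbering as in arXiv:1901.09328.

\bibitem[B]{B} J. Bourgain, Sur les sommes de sinus, Sem. Anal. Harm., Publ. Math. d'Orsay (1983).

\bibitem[D]{D} X.-R. Dai, When does a Bernoulli convolution admit a spectrum?, Adv. Math. 231 (2012), 1681--1693.

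\bibitem[DHS]{DHS} D. E. Dutkay, D. Han, Q. Sun, On the spectra of a Cantor measure, Adv. Math. 221 (2009), 251--276.

\bibitem[DHL]{DHL} D. E. Dutkay, J. Haussermann, C.-K. Lai, Hadamard triples generate self-affine spectral measures, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

\bibitem[DL]{DL} D. E. Dutkay, C.-K. Lai, Uniformity of measures with Fourier frames, Adv. Math. 252 (2014), 684--707.

\bibitem[F]{F} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, J. Funct. Anal. 16 (1974), 101--121.

\bibitem[GH]{GH} K. Gr\"ochenig, A. Haas, Self-similar lattice tilings, J. Fourier Anal. Appl. 1 (1994), 131--170.

\bibitem[JP]{JP} P. Jorgensen, S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, J. Anal. Math. 75 (1998), 185--228.

\bibitem[K]{K} J.-P. Kahane, Some Random Series of Functions, 2nd ed., Cambridge University Press, 1985.

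\bibitem[\L W]{LaW} I. \L aba, Y. Wang, On spectral Cantor measures, J. Funct. Anal. 193 (2002), 409--420.

\bibitem[La]{La} W. Lawton, Necessary and sufficient conditions for constructing orthonormal wavelet bases, J. Math. Phys. 32 (1991), 57--61.

\bibitem[LMW1]{LMW1} W. Li, J. J. Miao, Z. Wang, Spectrality of random convolutions generated by finitely many Hadamard triples, arXiv:2203.11619.

\bibitem[LMW2]{LMW2} W. Li, J. J. Miao, Z. Wang, Spectrality of infinite convolutions and random convolutions, arXiv:2206.07342.

\bibitem[LiW]{LiW} W. Li, Z. Wang, The spectrality of infinite convolutions in $\R^d$, arXiv:2210.08462.

\bibitem[LDZ]{LDZ} Z.-Y. Lu, X.-H. Dong, P.-F. Zhang, Spectrality of some one-dimensional Moran measures, J. Fourier Anal. Appl. 28 (2022).

\bibitem[MZ1]{MZ1} J. J. Miao, H. Zhao, Existence and spectrality of infinite convolutions generated by infinitely many admissible pairs, arXiv:2312.16863.

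\bibitem[MZ2]{MZ2} J. J. Miao, H. Zhao, Spectrality and eigen sets of infinite convolutions and random measures generated by admissible pairs, arXiv:2608.25018.

\bibitem[S]{S} R. S. Strichartz, Mock Fourier series and transforms associated with certain Cantor measures, J. Anal. Math. 81 (2000), 209--238.

\end{thebibliography}
\end{document}
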